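\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\Hol}{\operatorname{H\ddot{o}l}}
\newcommand{\Lip}{\operatorname{Lip}}

\title[A four-point estimate for stable holonomies]{A four-point estimate and the smoothness of stable holonomies inside center-stable manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Brown's theorem that, for bunched $C^{1+\beta}$ dynamics, stable holonomies inside center-stable manifolds are uniformly $C^{1+\text{H\"older}}$. The Lipschitz bound, differentiability, and H\"older continuity of the derivative all follow from one elementary estimate on the orbits of four points. The proof treats arbitrary transversals directly and needs only $\beta$-bunching, with no pinching.
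\end{abstract}

\maketitle

\section{Introduction}

This note gives a new proof of the main theorem of Brown \cite{Br}. That theorem concerns a sequence of $C^{1+\beta}$ diffeomorphisms of $\R^k$ that are close to partially hyperbolic linear maps and satisfy a bunching condition. It says that, inside a center-stable leaf, the holonomy along stable leaves is $C^{1+\text{H\"older}}$ with uniform bounds. This is the estimate needed to lower the regularity from $C^2$ to $C^{1+\beta}$ in the ergodicity theorem of Burns and Wilkinson \cite{BW} and in the entropy formulas of Ledrappier and Young \cite{LY}.

For $C^2$ maps, differentiability of these holonomies is due to Pugh, Shub, and Wilkinson \cite{PSW}. For $C^{1+\beta}$ maps, Lipschitz bounds for intermediate holonomies of hyperbolic measures appear in \cite[Appendix]{BPS}. The proof in \cite{Br} develops an unpublished argument of Burns and Wilkinson \cite{BWnote}. It builds approximate holonomies between center leaves, shows that the directions and then the lengths of their derivatives converge, proves a H\"older estimate for each, and reaches general transversals through Journ\'e's theorem \cite{J}. Saghin \cite{Sa} later obtained $C^1$ holonomies under $\beta$-bunching alone, together with continuous dependence on the map. He uses smooth approximations of the invariant leaves, Lipschitz jets, and the invariant section theorem. Kalinin and Sadovskaya \cite[Lemma 4.3]{KS} obtain $C^{1+\beta}$ holonomies between the leaves of an expanding foliation with $\beta$-H\"older tangent bundle, using leafwise linearizations and cocycle holonomies. A separate line of work produces smooth invariant foliations by solving a Lyapunov--Perron equation, and its formal derivative, in weighted spaces; see \cite{CLL,ZZJ} and, for nonautonomous $C^{1+\beta}$ systems, \cite{Ch}.

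We instead estimate the holonomy $h$ itself. Take two points $x,x'$ and their images $y,y'$ under $h$. The vector
\[
(y'-y)-(x'-x)
\]
measures how far these four points are from forming a parallelogram. Under iteration it obeys the linearized equation along the orbit of $y$, up to an error that bunching makes summable. Consequently it is exponentially smaller than the slowest center rate, with a constant proportional to the larger of $\|x'-x\|$ and $\|y'-y\|$. This is Lemma \ref{lem:main}. Using it at one fixed time shows that $h$ is Lipschitz. Letting $x'\to x$ shows that $h$ is differentiable. Using it at a time comparable to $\log(1/\|x'-x\|)$ shows that $Dh$ is H\"older. There are no approximate holonomies or projectivized maps, no use of Journ\'e's theorem or of a section theorem, and no use of H\"older regularity of the invariant bundles or leaves.

Two of the ingredients are classical. Summing one component of a recursion from time zero and the other from infinity is Perron's method, and Lemma \ref{lem:main} is close in spirit to the difference estimates of the Lyapunov--Perron approach. The choice of time in the last step comes from the usual proof that invariant distributions are H\"older \cite[\S6.1]{BS}. That $\beta$-bunching suffices for $C^1$ regularity is Saghin's result. What we contribute is the reduction of the whole theorem to the four-point estimate. We do not try to optimize the H\"older exponent, for which \cite{KS,Ch} give sharper results in their settings.

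The theorem is stated in Section \ref{sec:statement} and proved in Section \ref{sec:proof}. Sections \ref{sec:ph} and \ref{sec:ly} indicate what its hypotheses mean in the two applications.

\section{Statement of main theorem}\label{sec:statement}

\subsection{Setup}
Fix an orthogonal splitting $\R^k=\R^s\oplus\R^c\oplus\R^u$, in which $\R^u$ may be trivial, and put $\R^{cs}=\R^c\oplus\R^s$ and $\R^{cu}=\R^c\oplus\R^u$. All norms are Euclidean norms or the associated operator norms. We write
\[
\Hol^\beta(\phi)=\sup_{x\ne y}\frac{\|\phi(x)-\phi(y)\|}{\|x-y\|^{\beta}} .
\]

Fix $0<\beta\le1$, $C_0\ge1$, and $\mu>0$. Let $f_n\colon\R^k\to\R^k$, $n\in\Z$, be $C^1$ diffeomorphisms with
\[
\sup_x\|D_xf_n\|\le C_0,\qquad \Hol^\beta(Df_n)\le C_0,
\]
and let $\kappa_n,\gamma_n,\hat\gamma_n\in[-\mu,\mu]$. For $\star\in\{s,cs,cu\}$ we are given foliations $W^\star_n$ of $\R^k$ with the following properties.
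\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The leaf $W^\star_n(x)$ through $x$ is the graph of a $C^1$ function $\R^\star\to(\R^\star)^\perp$ that has derivative of norm at most $1/3$ and depends continuously on $x$.
\item\label{F2} $f_n(W^\star_n(x))=W^\star_{n+1}(f_n(x))$ and $W^s_n(x)\subset W^{cs}_n(x)$.
\item\label{F3} Distances in the leaves satisfy
\begin{align*}
\|f_n(x)-f_n(y)\|&\le e^{\kappa_n}\|x-y\| &&\text{for } y\in W^s_n(x),\\
\|f_n(x)-f_n(y)\|&\le e^{\hat\gamma_n}\|x-y\| &&\text{for } y\in W^{cs}_n(x),\\
\|f_n(x)-f_n(y)\|&\ge e^{\gamma_n}\|x-y\| &&\text{for } y\in W^{cu}_n(x).
\end{align*}
\end{enumerate}
Our only further assumption is domination and $\beta$-bunching:
\begin{equation}\label{eq:bunch}
\sup_n\,(\kappa_n-\gamma_n)<0,\qquad \sup_n\,(\beta\kappa_n+\hat\gamma_n-\gamma_n)<0 .
\end{equation}
Accordingly, fix $0<\lambda<1$ such that, for all $n$,
\begin{equation}\label{eq:lambda}
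e^{\kappa_n-\gamma_n}\le\lambda^2,\qquad e^{\beta\kappa_n+\hat\gamma_n-\gamma_n}\le\lambda .
\end{equation}

\begin{remark}\label{rem:brown}
This contains the setting of \cite[\S2.1]{Br}. There the $f_n$ are uniformly $C^{1+\beta}$ and uniformly $C^1$-close to block diagonal linear maps. The $W^\star_n$ are the foliations given by the graph transform \cite{HPS} (see also \cite[\S3]{BW}), and \ref{F1}--\ref{F3} are among their standard properties, with the same notation for the rates. The hypotheses of \cite{Br} include $\sup\kappa_n<0$, $\sup(\kappa_n-\gamma_n)<0$, and $\hat\gamma_n-\gamma_n\le-\theta\kappa_n$ for some $\theta<\beta$. Thus
\[
\beta\kappa_n+\hat\gamma_n-\gamma_n\le(\beta-\theta)\sup_m\kappa_m<0,
\]
and \eqref{eq:bunch} holds. The further restrictions on $\theta$ in conditions (1) and (2) of \cite{Br} will not be needed.
\end{remark}

\subsection{$C^{1+\text{H\"older}}$ holonomies between transversals}
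Fix $R,\Lambda>0$ and $0<\beta'\le1$. A \emph{transversal} is a set of diameter at most $R$ which is the graph of a $C^1$ function $g$, from an open subset of $\R^{cu}$ to $\R^s$, with
\[
\Lip(g)\le 1/3,\qquad \Hol^{\beta'}(Dg)\le\Lambda .
\]
This is how we quantify uniform $C^{1+\beta'}$ embedding and transversality to $\R^s$. For manifolds that are such graphs only locally, see Remark \ref{rem:local}.

Let $n\in\Z$, $p\in\R^k$, and $q\in W^s_n(p)$ with $\|p-q\|\le R$. Given transversals $\hat D_1\ni p$ and $\hat D_2\ni q$, put $D_i=\hat D_i\cap W^{cs}_n(p)$. A stable leaf meets $\hat D_i$ at most once, and does so transversally. Hence each $D_i$ is a $C^1$ submanifold of dimension $\dim\R^c$, and the points of $D_1$ whose stable leaf meets $D_2$ form an open subset $U_1$ of $D_1$. Define $U_2\subset D_2$ symmetrically. The \emph{stable holonomy} is the bijection
\[
h\colon U_1\to U_2,\qquad \{h(x)\}=W^s_n(x)\cap D_2 .
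\]

Call a constant \emph{uniform} if it depends only on $\beta,C_0,\mu,\lambda,R,\Lambda,\beta'$. In view of Remark \ref{rem:brown}, the following contains \cite[Theorem 2.2]{Br}.

\begin{theorem}\label{thm:main}
There are uniform constants $\hat\alpha,C>0$ such that $h$ is a $C^{1+\hat\alpha}$ diffeomorphism satisfying
\begin{align}
\|h(x)-h(x')\|&\le C\|x-x'\|,\label{eq:lip}\\
\|D_xh(v)-D_{x'}h(v')\|&\le C\max\{\|x-x'\|,\|v-v'\|\}^{\hat\alpha}\label{eq:hol}
\end{align}
for all $x,x'\in U_1$ and all unit vectors $v\in T_xD_1$, $v'\in T_{x'}D_1$. The same bounds hold for $h^{-1}$.
\end{theorem}

\begin{corollary}\label{cor:lip}
The holonomies $h$ are uniformly bi-Lipschitz.
\end{corollary}

In the setting of \cite{Br} the leaves of $W^{cu}_n$ are uniformly $C^{1+\beta'}$. Taking bounded pieces of them as transversals gives the case of holonomies between center leaves.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

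\subsection{Notation}
The hypotheses are unchanged by shifting the index or by exchanging $\hat D_1$ and $\hat D_2$. So we take $n=0$ and prove the estimates for $h$ only. Note that $\|h(x)-x\|\le3R$ on $U_1$.

For $j\ge0$ let $F_j=f_{j-1}\circ\dots\circ f_0$, with $F_0=\mathrm{id}$, and write $z_j=F_j(z)$ for points $z\in\R^k$. Put $\gamma^{(j)}=\gamma_0+\dots+\gamma_{j-1}$, and define $\kappa^{(j)}$ and $\hat\gamma^{(j)}$ in the same way. We normalize derivatives by the slowest center rate:
\[
M_j(x)=e^{-\gamma^{(j)}}D_xF_j .
\]
The chain rule gives $\|DF_j\|\le C_0^j$ and, by induction, $\Hol^\beta(DF_j)\le jC_0^{2j}$. So with $K=2e^\mu C_0^2$,
\begin{equation}\label{eq:crude}
\|M_j(x)\|\le K^j,\qquad \Hol^\beta(M_j)\le K^j .
\end{equation}

Writing $v=v^s+v^{cu}\in\R^s\oplus\R^{cu}$, consider the cones
\[
\cone^{cu}=\{v:3\|v^s\|\le\|v^{cu}\|\},\qquad \cone^{s}=\{v:3\|v^{cu}\|\le\|v^{s}\|\}.
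\]
Chords and tangent vectors of transversals and of $W^{cu}_j$-leaves lie in $\cone^{cu}$. Those of $W^s_j$-leaves lie in $\cone^s$. If $a\in\cone^{cu}$ and $b\in\cone^s$, then $|\langle a,b\rangle|\le\frac23\|a\|\|b\|$, and therefore
\begin{equation}\label{eq:angle}
\max\{\|a\|,\|b\|\}\le2\|a+b\| .
\end{equation}

\subsection{Three auxiliary lemmas}
The first lemma says that vectors in $\cone^{cu}$ grow at least at the slowest center rate.

\begin{lemma}\label{lem:expand}
For $y\in\R^k$, $a\in\cone^{cu}$, and $j\ge0$,
\[
\|a\|\le4e^{-\gamma^{(j)}}\|F_j(y+a)-F_j(y)\|\qquad\text{and}\qquad\|a\|\le4\|M_j(y)a\| .
\]
\end{lemma}

\begin{proof}
Let $y'=y+a$. By \ref{F1} and the contraction principle, $W^{cu}_0(y)$ and $W^s_0(y')$ meet at a point $z$. Apply \eqref{eq:angle} to $z-y=a+(z-y')$, then use \ref{F3}, then apply \eqref{eq:angle} to $y_j'-y_j=(z_j-y_j)+(y'_j-z_j)$. This gives
\[
\|a\|\le2\|z-y\|\le2e^{-\gamma^{(j)}}\|z_j-y_j\|\le4e^{-\gamma^{(j)}}\|y'_j-y_j\| .
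\]
For the second inequality, replace $a$ by $ta$ and let $t\to0$.
\end{proof}

The second lemma is calculus. Its point is that the error is linear in $r$, whichever of $r$ and $\delta$ is larger.

\begin{lemma}\label{lem:four}
Let $f\colon\R^k\to\R^k$ satisfy $\Hol^\beta(Df)\le C_0$. Suppose that $\|x'-x\|,\|y'-y\|\le r$ and $\|y-x\|,\|y'-x'\|\le\delta$. Then
\[
\bigl\|f(y')-f(y)-f(x')+f(x)-D_yf(y'-y-x'+x)\bigr\|\le4C_0\,r\,\delta^\beta .
\]
\end{lemma}

\begin{proof}
The vector to be estimated is $\phi(y')-\phi(y)-\phi(x')+\phi(x)$, where $\phi(z)=f(z)-D_yf(z)$. The four points lie in the closed ball of radius $r+\delta$ about $y$, on which $\Lip(\phi)\le C_0(r+\delta)^\beta$. Grouping the terms along either pair of opposite sides of the quadrilateral gives the bound
\[
2C_0(r+\delta)^\beta\min\{r,\delta\}\le4C_0\max\{r,\delta\}^\beta\min\{r,\delta\}\le4C_0\,r\,\delta^\beta,
\]
where the last inequality uses $\beta\le1$.
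\end{proof}

The third lemma is the four-point estimate. It is the only place where \eqref{eq:bunch} is used.

\begin{lemma}\label{lem:main}
There is a uniform $C_1$ with the following property. Let $x,x'\in U_1$, $y=h(x)$, $y'=h(x')$, and $r=\max\{\|x'-x\|,\|y'-y\|\}$. Then for all $j\ge0$,
\[
e^{-\gamma^{(j)}}\bigl\|(y'_j-y_j)-(x'_j-x_j)\bigr\|\le C_1\lambda^jr .
\]
\end{lemma}

\begin{proof}
Let $u_j=e^{-\gamma^{(j)}}(y'_j-y_j-x'_j+x_j)$. The four points lie in one center-stable leaf, so \ref{F2} and \ref{F3} give
\[
\|x'_j-x_j\|,\ \|y'_j-y_j\|\le re^{\hat\gamma^{(j)}},\qquad
\|y_j-x_j\|,\ \|y'_j-x'_j\|\le3Re^{\kappa^{(j)}} .
\]
In particular $\|u_0\|\le2r$, and $\|u_j\|\le6R\lambda^{2j}\to0$. By Lemma \ref{lem:four} and \eqref{eq:lambda},
\begin{equation}\label{eq:rec}
\bigl\|u_{j+1}-e^{-\gamma_j}D_{y_j}f_j(u_j)\bigr\|
\le4C_0e^{-\gamma^{(j+1)}}\,re^{\hat\gamma^{(j)}}\bigl(3Re^{\kappa^{(j)}}\bigr)^\beta\le B\lambda^jr,
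\end{equation}
where $B=4C_0e^\mu(3R)^\beta$.

Write $u_j=a_j+b_j$ according to the splitting $\R^k=T_{y_j}W^{cu}_j(y_j)\oplus T_{y_j}W^s_j(y_j)$. These splittings are invariant by \ref{F2}, and their projections have norm at most $2$ by \eqref{eq:angle}. By \ref{F3} and \eqref{eq:lambda}, the map $e^{-\gamma_j}D_{y_j}f_j$ does not decrease norms on the first summand, and has norm at most $\lambda^2$ on the second. So \eqref{eq:rec} yields
\[
\|a_j\|\le\|a_{j+1}\|+2B\lambda^jr,\qquad \|b_{j+1}\|\le\lambda^2\|b_j\|+2B\lambda^jr .
\]
Sum the first inequality from $j$ to infinity, using $a_j\to0$. Iterate the second from $0$ to $j$, using $\|b_0\|\le4r$. We obtain
\[
\|a_j\|\le\frac{2B}{1-\lambda}\,\lambda^jr,\qquad
\|b_j\|\le\Bigl(4+\frac{2B}{\lambda(1-\lambda)}\Bigr)\lambda^jr .\qedhere
\]
\end{proof}

\subsection{Step 1: The Lipschitz bound}
Let $x,x',y,y'$ be as in Lemma \ref{lem:main}. The chord $y'-y$ of $\hat D_2$ lies in $\cone^{cu}$. Hence Lemma \ref{lem:expand}, Lemma \ref{lem:main}, and \eqref{eq:crude} give, for every $j$,
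\[
\tfrac14\|y'-y\|\le e^{-\gamma^{(j)}}\|y'_j-y_j\|\le K^j\|x'-x\|+C_1\lambda^j\bigl(\|x'-x\|+\|y'-y\|\bigr).
\]
Take the least $j$ with $C_1\lambda^j\le1/8$ and absorb the last term into the left side. Then $h$ is Lipschitz with the uniform constant $L=8K^j+1$. This proves \eqref{eq:lip} and Corollary \ref{cor:lip}.

\subsection{Step 2: Differentiability}
Fix $x\in U_1$, let $y=h(x)$, and set
\[
\Gamma=\bigl\{(v,w)\in T_xD_1\times T_yD_2:\ M_j(y)w-M_j(x)v\to0\text{ as }j\to\infty\bigr\}.
\]
This is a linear subspace. By Lemma \ref{lem:expand} it contains no pair $(0,w)$ with $w\ne0$.

Consider a sequence $x^i\to x$ in $U_1\setminus\{x\}$ such that, with $t_i=\|x^i-x\|$, the directions $(x^i-x)/t_i$ converge to some $v\in T_xD_1$. By Step 1 the quotients $(h(x^i)-y)/t_i$ have norm at most $L$. Let $w$ be any accumulation point of them; then $w\in T_yD_2$. Apply Lemma \ref{lem:main} with $x'=x^i$, so that $r\le Lt_i$. Divide by $t_i$ and pass to the limit along a subsequence, keeping $j$ fixed. The result is
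\begin{equation}\label{eq:deriv}
\|M_j(y)w-M_j(x)v\|\le C_1L\lambda^j\qquad\text{for all }j\ge0 .
\end{equation}
In particular $(v,w)\in\Gamma$.

Every unit vector $v\in T_xD_1$ arises from such a sequence, so $\Gamma$ is the graph of a linear map $A\colon T_xD_1\to T_yD_2$. Thus $Av$ is the only accumulation point above, and $(h(x^i)-y)/t_i\to Av$. Any sequence tending to $x$ has a subsequence with convergent directions, so $h$ is differentiable at $x$ with $D_xh=A$. Moreover $\|D_xh\|\le L$, and \eqref{eq:deriv} holds with $w=D_xh(v)$ for every unit vector $v\in T_xD_1$.

\subsection{Step 3: The H\"older bound for $Dh$}
Let $x,x',v,v'$ be as in \eqref{eq:hol}, and put
\[
y=h(x),\qquad y'=h(x'),\qquad w=D_xh(v),\qquad w'=D_{x'}h(v').
\]
Let $t=\max\{\|x-x'\|,\|v-v'\|\}$ and $\sigma=\min\{\beta,\beta'\}$. Since $\|w-w'\|\le2L$, we may assume $0<t\le1$. Below, $C$ denotes uniform constants.

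Let $w''\in T_y\hat D_2$ be the vector with the same $\R^{cu}$-component as $w'\in T_{y'}\hat D_2$. Since $\|y-y'\|\le Lt$,
\[
\|w'-w''\|\le\Lambda\|y-y'\|^{\beta'}\|w'\|\le Ct^\sigma .
\]
Now $w-w''\in T_y\hat D_2\subset\cone^{cu}$, so Lemma \ref{lem:expand} gives, for every $j$,
\begin{align*}
\tfrac14\|w-w''\|&\le\|M_j(y)w-M_j(y)w''\|\\
&\le\|M_j(y)w-M_j(x)v\|+\|M_j(x)v-M_j(x')v'\|\\
&\qquad+\|M_j(x')v'-M_j(y')w'\|+\|M_j(y')w'-M_j(y)w''\| .
\end{align*}
In this sum, the first and third terms are at most $C_1L\lambda^j$ by \eqref{eq:deriv}. The second and fourth are at most $CK^jt^\sigma$ by \eqref{eq:crude}. Therefore
\[
\|w-w'\|\le C(\lambda^j+K^jt^\sigma)\qquad\text{for all }j\ge0 .
\]
Take the least $j\ge0$ with $(\lambda/K)^j\le t^\sigma$. Then $K^jt^\sigma\le(K/\lambda)\lambda^j$, and $\lambda^j\le t^{\hat\alpha}$ with
\[
\hat\alpha=\sigma\,\frac{\log(1/\lambda)}{\log(K/\lambda)}>0 .
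\]
This proves \eqref{eq:hol}. In particular $Dh$ is continuous. The same conclusions hold for $h^{-1}$ by symmetry, and Theorem \ref{thm:main} follows.\qed

\begin{remark}\label{rem:local}
The bound $\Lip(g)\le1/3$ on transversals may be replaced by $\Lip(g)\le\ell$ for any fixed $\ell<3$. This widens $\cone^{cu}$ and changes only the constant in \eqref{eq:angle}.

Suppose instead that the $\hat D_i$ are manifolds of diameter at most $R$ whose tangent spaces lie in $\cone^{cu}$ and are uniformly $\beta'$-H\"older, and that $h$ is a homeomorphism along stable leaves between open subsets $U_i\subset D_i$. The $\hat D_i$ are then graphs locally. Steps 1 and 2 apply to small pieces and give $\|Dh\|\le L$ and \eqref{eq:deriv} at every point, with the same constants. Step 3 needs in addition only the bound $\|y-y'\|\le Lt$. So the theorem holds for such manifolds too, with $\|x-x'\|$ replaced by the path distance in $U_1$.
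\end{remark}

\section{Partially hyperbolic diffeomorphisms}\label{sec:ph}

Let $f$ be a $C^{1+\beta}$ partially hyperbolic diffeomorphism of a compact manifold. In the notation of \cite{BW}, continuous functions $\nu$ and $\hat\nu$ bound the norms of $Df|E^s$ and $Df^{-1}|E^u$, and the rates on $E^c$ lie between $\gamma$ and $\hat\gamma^{-1}$. The fake foliations of \cite[\S3]{BW} come from globalizing $f$ in charts along an orbit. For the resulting sequence, $e^{\kappa_n}$, $e^{\gamma_n}$, and $e^{\hat\gamma_n}$ can be taken arbitrarily close to the values of $\nu$, $\gamma$, and $\hat\gamma^{-1}$ along the orbit. Thus \eqref{eq:bunch} holds for both $f$ and $f^{-1}$ when
\[
\max\{\nu,\hat\nu\}^\beta<\gamma\hat\gamma .
\]
Under this condition Theorem \ref{thm:main} applies to the fake stable and unstable holonomies between fake center leaves. Their $C^1$ regularity under the same condition is \cite[Corollary 1.1]{Sa}. For the deduction of ergodicity in the volume preserving, essentially accessible case we refer to \cite{BW,Br,Sa}.

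\section{Holonomies in Ledrappier--Young theory}\label{sec:ly}

Let $\chi>\chi'\ge0$ be consecutive Lyapunov exponents of an ergodic measure for a $C^{1+\beta}$ diffeomorphism $f$ of a compact manifold. Globalize $f^{-1}$ in Lyapunov charts with parameter $\epsilon$, as in \cite[\S5]{Br}. Let $\R^s$ correspond to the exponents of $f$ that are at least $\chi$, and let $\R^c$ correspond to $\chi'$. Then $\kappa_n=-\chi+O(\epsilon)$, while $\gamma_n$ and $\hat\gamma_n$ are both $-\chi'+O(\epsilon)$. The two quantities in \eqref{eq:bunch} are
\[
\chi'-\chi+O(\epsilon)\qquad\text{and}\qquad-\beta\chi+O(\epsilon),
\]
which are negative for small $\epsilon$. Corollary \ref{cor:lip} therefore applies, including when $\chi'=0$. It is the Lipschitz estimate from which \cite{Br} deduces the results of \cite{LY} for $C^{1+\beta}$ diffeomorphisms, and its proof ends with Step 1.

\end{document}
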